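\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cC}{{\cal C}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cP}{{\cal P}}
\newcommand{\bA}{{\bf A}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\iEnd}{\underline{\rm End}}

\begin{document}

\begin{center}
{\Large\bf Which Automorphism Invariants Have Open Descendants?}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We ask whether every symmetric automorphism invariant that is realized by an oriented unitary rational conformal field theory has an open descendant. Let $N$ be the least common denominator of the conformal weights. We prove that the answer is yes for all theories with a given $N$ if and only if $N$ is odd or $N=2$. For odd $N$ the result covers diagonal and exceptional invariants and all sewing constraints. The crosscap is then given by one closed formula, and the Klein bottle constraint holds without exception. For every even $N\geq4$ we give a physical symmetric invariant that admits no Klein bottle. We also find a symmetric simple current invariant without open descendants.
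\end{abstract}

\section{Introduction}

An unoriented open string is obtained from a closed string by a projection that exchanges left and right movers. This requires a symmetric modular invariant $Z_{ij}$. It is natural to hope that nothing more is required, so that open descendants can be sought for every symmetric closed string theory. We examine this hope for automorphism invariants, for which $Z$ is a permutation matrix.

The first source of evidence is explicit construction. The charge conjugation (C-diagonal) invariant was treated in \cite{cardy,pss,klein}. Huiszoon, Schellekens and Sousa \cite{hss} found crosscaps for automorphisms generated by one simple current of odd order or order two. They checked positivity, integrality and, with one exception, the Klein bottle constraint. They left open other simple current groups, diagonal invariants and exceptional invariants. The first of these problems was addressed in \cite{fhssw}, which gives a formula whenever the matrix $X$ that defines the simple current invariant \cite{ks} is symmetric. Many exceptional invariants have been treated individually \cite{sousa}.

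The second source is the algebraic construction of Fuchs, Runkel and Schweigert \cite{frs1,frs2,frs5}. An oriented theory is described by an algebra. If this algebra has a suitable anti-automorphism, called a reversion, one obtains correlators on all unoriented surfaces, and these satisfy all sewing constraints. As stressed in \cite{frs2}, symmetry of $Z$ is necessary and a reversion is sufficient. The question is how far apart these two conditions are.

We call $Z$ {\em physical} if it comes from such an algebra, and we say that it {\em has an open descendant} if it comes from an algebra with a reversion. Even a diagonal invariant can be unphysical \cite{unphys}, so we must assume that the oriented theory exists. Throughout, the chiral theory is unitary, and boundaries and crosscaps preserve its chiral algebra. The {\em order} of the theory is the smallest positive integer $N$ such that $Nh_i\in\ZZ$ for all conformal weights $h_i$. Our main result is the following.

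\begin{quote}
{\em If $N$ is odd or $N=2$, every symmetric physical automorphism invariant of every theory of order $N$ has an open descendant. For every other $N$ there is a counterexample.}
\end{quote}

For odd $N$ we also determine the Klein bottle, the M\"obius strip and the crosscap. The closest earlier work on this case is by Gannon \cite{gannon}. He showed that for a $T$ matrix of odd order the matrix $P$ is, up to signs, a Galois conjugate of $S$. He deduced that the standard Klein bottle of the C-diagonal invariant is non-negative and is given by fusion coefficients. We use his relation for an arbitrary automorphism invariant. The main new step is the existence proof. The difficulty is that different oriented theories can share one matrix $Z$ \cite{davydov}, and world sheet parity might permute them without fixing any.

Section~\ref{sec-open} collects the consistency conditions and the results that we quote. Section~\ref{sec-odd} deals with odd $N$, and extends the existence result to all simply-laced WZW models with $k+h^\vee$ odd. Section~\ref{sec-even} deals with even $N$ and contains the counterexamples. Reversions are constructed in appendix~\ref{sec-rev}.

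\section{Open descendants and reversions}\label{sec-open}

We use the notation of \cite{hss}. Primary fields are labelled by $i,j,k$, the vacuum is $0$ and the conjugate of $i$ is $i^c$. A field $b$ is {\em transverse} if $Z_{bb^c}=1$. The boundary coefficients $B_{b\alpha}$ and the crosscap coefficients $\Gamma_b$ are defined for transverse $b$. They give the Klein bottle, annulus and M\"obius coefficients
\begin{equation}\label{eq:channels}
K_i=\sum_b S_{ib}\Gamma_b^2\ ,\qquad
A_{i\alpha\beta}=\sum_b S_{ib}B_{b\alpha}B_{b\beta}\ ,\qquad
M_{i\alpha}=\sum_b P_{ib}B_{b\alpha}\Gamma_b\ ,
\end{equation}
where $P=\sqrt T ST^2S\sqrt T$. Positivity and integrality mean that
\begin{equation}\label{eq:posint}
K_i=\pm Z_{ii}\ ,\qquad |M_{i\alpha}|\leq A_{i\alpha\alpha}\ ,\qquad
M_{i\alpha}=A_{i\alpha\alpha}\ {\rm mod}\ 2\ .
\end{equation}
Completeness is used in the following form. The matrix $B$ is square and invertible. The matrix $\Omega_{\alpha\beta}=A_{0\alpha\beta}$ is the permutation matrix of an involution $\alpha\mapsto\alpha^c$. The matrices $\bA_i$ defined by
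\begin{equation}\label{eq:nimrep}
A_{i\alpha\beta}=(\bA_i\Omega)_{\alpha\beta}
\end{equation}
have non-negative integer entries and represent the fusion ring, with $\bA_{i^c}=\bA_i^T$. Finally, the Klein bottle constraint reads $K_iK_jK_kN_{ij}^{~~k}\geq0$. We do not impose it.

Let $\cC$ be the unitary modular category of the chiral theory, with braiding $c$ and twist $\theta$. By an {\em algebra} we mean a simple symmetric special Frobenius algebra in $\cC$. We need three known facts.
\begin{itemize}
\item {\bf Oriented theories} \cite{frs1,ostrik}. An oriented theory is a Morita class of algebras. Its boundary labels $\alpha$ are the simple modules. The algebras in the class are the internal endomorphism algebras $\iEnd(Y)$ of the non-zero modules $Y$, and ${\rm Hom}({\bf 1},\iEnd(Y))={\rm End}(Y)$. The field $i$ occurs $(\bA_i)_{\alpha\alpha}$ times in $\iEnd(\alpha)$.

\item {\bf Automorphism invariants} \cite{frs1,eno,dn}. The classes for which $Z$ is a permutation matrix form a finite group, in which the inverse is given by the opposite algebra. The bimodule category of any algebra in such a class is equivalent to $\cC$. The group is isomorphic to the group of isomorphism classes of braided autoequivalences $\phi$ of $\cC$, and
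\begin{equation}\label{eq:Zphi}
Z_{ij}=\delta_{j,\phi(i)^c}\ .
\end{equation}

\item {\bf Unoriented theories} \cite{frs2,frs5}. An anti-automorphism of an algebra $\cA$ with product $m$ is an invertible morphism $\sigma$ that preserves the unit and obeys $\sigma\circ m=m\circ c\circ(\sigma\otimes\sigma)$. It is a {\em reversion} if $\sigma^2=\theta$. An algebra with a reversion defines correlators that satisfy all sewing constraints. In particular (\ref{eq:channels}), (\ref{eq:posint}) and completeness hold.\footnote{The transverse channel in \cite{frs2} contains a bilinear form for each $b$. For an automorphism invariant this is a non-zero number, whose square root we absorb in $B_{b\alpha}$ and $\Gamma_b$.}
\end{itemize}

By (\ref{eq:Zphi}), $Z$ is symmetric precisely when $\phi^2$ fixes every primary field. An autoequivalence that fixes every field is called {\em soft}, and it need not be trivial \cite{davydov}. A reversion, on the other hand, identifies an algebra with its opposite, and so forces $\phi^2=1$. There are therefore two steps to be taken. Among the autoequivalences with a given $Z$ we must find one with $\phi^2=1$, and in its Morita class we must find a reversion.

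\section{Invariants in theories of odd order}\label{sec-odd}

In this section $N$ is odd, except where stated otherwise in subsection~\ref{sec-ex}.

\subsection{The matrix $P$}

We need Gannon's relation \cite{gannon} without his condition on the central charge. We use Galois symmetry \cite{cg} in the form proved in \cite{dln}. Let $s,t$ be scalar multiples of $S,T$ that represent $SL_2(\ZZ)$, and let $n$ be the order of $t$. Then $n$ divides $12N$. If $\ell\ell'=1$ mod $n$, there are signs $\epsilon(i)$ and a permutation $\pi$, which commutes with charge conjugation, such that
\begin{equation}\label{eq:galois}
(t^\ell s\,t^{\ell'}s\,t^\ell)_{ij}=\epsilon(i)\,s_{\pi(i)j}=\epsilon(j)\,s_{i\pi(j)}\ .
\end{equation}

Since $T_{00}^{12N}=1$, there is a fourth root of unity $y$ such that $t=yT$ has odd order $n$. Together with $s=yS$ it represents $SL_2(\ZZ)$. Take $\ell'=2$ and $\ell=(n+1)/2$. Then $\sqrt T=y^{-1/2}Dt^\ell$, where $D$ is a diagonal matrix of signs $\delta_i$. When we insert this in $P$ and use (\ref{eq:galois}), all powers of $y$ cancel:
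\begin{equation}\label{eq:P}
P_{ij}=\varepsilon_i\,\delta_j\,S_{\pi(i)j}\ ,\qquad \varepsilon_i=\delta_i\,\epsilon(i)=\pm1\ .
\end{equation}

The field $u=\pi(0)$ is self-conjugate, and $S_{uj}=\pm S_{0\pi(j)}$ by (\ref{eq:galois}). In particular $P_{0j}\neq0$. The fusion matrix of $u$ has determinant
\begin{equation}\label{eq:unit}
\prod_j\frac{S_{uj}}{S_{0j}}=\pm1\ .
\end{equation}
By the Cayley--Hamilton theorem, $u$ has an inverse in the fusion ring over $\ZZ$. Hence $\bA_u^{-1}$ is an integer matrix for every complete set of boundaries.

\subsection{The crosscap}\label{sec-cross}

Consider any solution of (\ref{eq:channels}), (\ref{eq:posint}) and completeness. Since $B$ is invertible, we can expand
\begin{equation}
\delta_b\Gamma_b=\sum_\alpha B_{b\alpha}\gamma_\alpha
\end{equation}
with complex coefficients $\gamma_\alpha$. Equations (\ref{eq:channels}) and (\ref{eq:P}) then give
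\begin{equation}\label{eq:MK}
M_{i\alpha}=\varepsilon_i\,(\bA_{\pi(i)}\Omega\gamma)_\alpha\ ,\qquad
K_i=\gamma^T\bA_i\Omega\,\gamma\ .
\end{equation}
We use these relations three times.

First take $i=\pi^{-1}(0)$ in the M\"obius strip. This shows that $\gamma$ is an integer vector.

Next take $i=0$. By (\ref{eq:posint}), $M_{0\alpha}$ vanishes unless $\alpha=\alpha^c$, so the vector $\bA_u\Omega\gamma$ is fixed by $\Omega$. The matrices $\bA_u$ and $\bA_u\Omega$ are both symmetric, so $\bA_u$ commutes with $\Omega$. As $\bA_u$ is invertible, $\Omega\gamma=\gamma$.

Finally, the vacuum term of the Klein bottle becomes
\begin{equation}
\pm1=K_0=\sum_\alpha\gamma_\alpha^2\ .
\end{equation}
Hence $\gamma=\pm e_x$, where $e_x$ is the basis vector of a single boundary $x=x^c$.

Now $K_i=A_{ixx}$ is non-negative, and it equals $\pm Z_{ii}$. We conclude that, with one overall sign,
\begin{equation}\label{eq:solution}
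K_i=A_{ixx}=Z_{ii}\ ,\qquad
\Gamma_b=\pm\delta_bB_{bx}\ ,\qquad
M_{i\alpha}=\pm\varepsilon_iA_{\pi(i)\alpha x}\ .
\end{equation}
Thus only one Klein bottle is possible, and it satisfies the Klein bottle constraint because none of its coefficients is negative.

The boundary $x$ can be eliminated. By (\ref{eq:solution}) the non-zero $M_{0\alpha}$ all have the same sign. Therefore
\begin{equation}
M_{0\alpha}=\pm\delta_{\alpha\alpha^c}=\pm\sum_{\beta=\beta^c}A_{0\alpha\beta}\ .
\end{equation}
We write both sides in the transverse channel and cancel the invertible matrix $B$. This gives the first of the formulas
\begin{equation}\label{eq:crosscap}
\Gamma_b=\pm\frac{S_{0b}}{P_{0b}}\sum_{\beta=\beta^c}B_{b\beta}\ ,\qquad\qquad
\Gamma_b^2=\sum_iS^*_{bi}Z_{ii}\ ,
\end{equation}
and the second follows from $K_i=Z_{ii}$. So the boundary coefficients determine the crosscap up to its overall sign, and $S$ and $Z$ alone determine its square.

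We will need the special case of the standard C-diagonal solution \cite{pss,klein}, in which $B_{b\alpha}=S_{b\alpha}/\sqrt{S_{0b}}$ and $\Gamma_b=P_{0b}/\sqrt{S_{0b}}$. Here (\ref{eq:P}) shows that $x=u$, and (\ref{eq:solution}) reduces to a relation noted in \cite{gannon}:
\begin{equation}\label{eq:uu}
N_{iuu}=\delta_{ii^c}\ .
\end{equation}

\subsection{Existence}\label{sec-exist}

So far we have assumed that a solution is given. We now take the two steps described at the end of section~\ref{sec-open}, beginning with the second.

\begin{itemize}
\item {\bf Every class with $\phi^2=1$ contains an algebra with a reversion.}

Suppose that $J$ is a simple current of order two. Its charges $h_J+h_i-h_{Ji}$ lie both in $\frac12\ZZ$ and in $\frac1N\ZZ$, so they are integers. Then $S_{Ji}=S_{0i}$ for all $i$, which is impossible because $S$ is invertible. The number of simple currents is therefore odd. In appendix~\ref{sec-rev} we construct the reversion under this condition.

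\item {\bf No soft autoequivalence has order two.}

Let $\phi$ be soft with $\phi^2=1$. By the previous point its class has a reversion, so subsection~\ref{sec-cross} applies to its boundaries, with $Z_{ii}=\delta_{ii^c}$. Let $\langle r\rangle$ denote the coefficient of the vacuum in an element $r$ of the fusion ring, and extend $i\mapsto\bA_i$ linearly. Comparing (\ref{eq:solution}) with (\ref{eq:uu}), and using $x=x^c$, we find
\begin{equation}
e_x^T\bA_r\,e_x=\langle r\,u^2\rangle\qquad\mbox{for all }r\ .
\end{equation}
By (\ref{eq:unit}), $v=\bA_u^{-1}e_x$ is an integer vector. Since $\bA_u$ is symmetric,
\begin{equation}
v^T\bA_i\,v=e_x^T\bA_{iu^{-2}}\,e_x=\langle i\rangle=\delta_{i0}\ .
\end{equation}
For $i=0$ this says that $v=\pm e_\alpha$ for some boundary $\alpha$. For the other $i$ it says that $\iEnd(\alpha)$ contains only the vacuum. The class thus contains the trivial algebra, and $\phi=1$.

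\item {\bf Every symmetric physical $Z$ is realized with $\phi^2=1$.}

The soft autoequivalences form a finite group without elements of order two, so this group has odd order. Let $\psi$ be any autoequivalence that realizes $Z$. Then $\psi^2$ is soft, so its order $q$ is odd. Put $\phi=\psi^q$. It permutes the fields in the same way as $\psi$, and $\phi^2=1$.
\end{itemize}

The first and third points together show that $Z$ has an open descendant. Its amplitudes are given by (\ref{eq:solution}) and (\ref{eq:crosscap}).

\subsection{Examples and tensor products}\label{sec-ex}

Holomorphic orbifolds provide examples here and in the next section. For a finite group $G$ let $\cC$ be the untwisted double of $G$. We only use solvable groups, for which a chiral algebra with this category is known to exist \cite{eg}. The fields are pairs $(g,\chi)$ up to conjugation, where $\chi$ is an irreducible character of the centralizer of $g$. The conjugate field is $(g^{-1},\chi^*)$. The order $N$ is the exponent of $G$, and $S_{00}=1/|G|$. Every automorphism of $G$ induces a braided autoequivalence.

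Take $G=\ZZ_7\rtimes\ZZ_3$, and the automorphism that inverts $\ZZ_7$ and fixes $\ZZ_3$. There are three fields of quantum dimension $1$, sixteen of dimension $3$ and six of dimension $7$. The automorphism conjugates those of dimension $3$ and fixes the other nine, which are thus the transverse fields. This invariant is exceptional. Its Klein bottle is the sum of the vacuum and the sixteen fields of dimension $3$. Equation (\ref{eq:crosscap}) gives $\Gamma_b^2=\frac73$ for dimension $1$ and $\Gamma_b^2=\frac13$ for dimension $7$. As a check, $K_0=3\cdot\frac1{21}\cdot\frac73+6\cdot\frac13\cdot\frac13=1$.

The odd order simple current invariants of \cite{hss} are also a special case. There the current generates a tensor factor of odd order, on which the invariant is diagonal. The other factor is C-diagonal.

The existence result extends to $\cC=\cC'\boxtimes\cP$, where $\cC'$ has odd order and all fields of $\cP$ are simple currents. We may move the currents of odd order into $\cC'$. Then $\cP$ consists of all simple currents of $\cC$ whose order is a power of two. Every braided autoequivalence preserves $\cP$ and its centralizer $\cC'$. A symmetric physical automorphism invariant is therefore the tensor product of two such invariants. The factor on $\cC'$ has a reversion by subsection~\ref{sec-exist}, and the factor on $\cP$ has one by appendix~\ref{sec-rev}. Their tensor product is the required descendant.

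This applies to every simply-laced WZW model for which the level $k$ plus the dual Coxeter number $h^\vee$ is odd. If the centre has even order, then $h^\vee$ is even and $k$ is odd. The currents of $2$-power order then have non-degenerate mutual charges, so they split off as a factor $\cP$ \cite{muger}. If the centre has odd order, take $\cP$ trivial. In both cases the other factor consists of the weights $\lambda$ such that $m\lambda$ lies in the root lattice for some odd $m$. For these weights $m^2(\lambda,\lambda+2\rho)$ is even, so
\begin{equation}
h_\lambda=\frac{(\lambda,\lambda+2\rho)}{2(k+h^\vee)}
\end{equation}
has odd denominator. Tensor products of these models with each other and with lattice theories are covered as well.

\section{Invariants in theories of even order}\label{sec-even}

The case $N=2$ is quickly settled. The Frobenius--Schur indicator takes the values $0,\pm1$ and is given by \cite{bantay}
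\begin{equation}
\nu_i=\sum_{j,k}N_{jk}^{~~i}S_{0j}S_{0k}\,e^{4\pi{\rm i}(h_j-h_k)}\ .
\end{equation}
For $N=2$ the phases are absent, and the sum equals the quantum dimension of $i$. So all fields are simple currents, and appendix~\ref{sec-rev} provides a reversion.

For the counterexamples we use orbifolds with discrete torsion. A class $\omega\in H^2(G,\CC^*)$ defines phases $\epsilon_\omega(g,h)=\omega(g,h)/\omega(h,g)$ on commuting pairs. It also defines a braided autoequivalence
\begin{equation}
\phi_\omega:\ (g,\chi)\mapsto(g,\ \chi\cdot\epsilon_\omega(g,\cdot))\ .
\end{equation}
The autoequivalences that preserve the set of fields $(1,\chi)$ are the products $\phi_\omega\tau$ with $\tau\in{\rm Out}(G)$. They form the group $H^2(G,\CC^*)\rtimes{\rm Out}(G)$ \cite[Cor.~6.9]{nr}. The fields span the space of conjugation invariant functions on commuting pairs, on which $\phi_\omega\tau$ acts by \cite{davydov}
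\begin{equation}\label{eq:pairs}
f(g,h)\mapsto\epsilon_\omega(g,h)\,f(\tau^{-1}g,\tau^{-1}h)\ .
\end{equation}

\subsection{Invariants without a Klein bottle}\label{sec-noK}

Let $N\geq4$ be even and let $V=\ZZ_N\times\ZZ_N$. Put
\begin{equation}
G=(V\rtimes\langle r\rangle)\times\langle z\rangle\ ,\qquad r^2=z^2=1\ ,
\end{equation}
where $r$ acts on $V$ by $v\mapsto-v$. This group has exponent $N$ and order $4N^2\geq64$. Write its elements as $g=v\,r^pz^q$. Define
\begin{equation}
\tau(v_1,v_2)=(-v_2,v_1)\ ,\quad\tau(r)=r\ ,\quad\tau(z)=z\ ,\qquad
\omega(g,g')=(-1)^{pq'}\ .
\end{equation}
The automorphism $\tau$ preserves $\omega$, and $\tau^2$ is conjugation by $r$. So $\phi=\phi_\omega\tau$ obeys $\phi^2=1$, and its invariant is physical and symmetric.

Let ${\cal H}$ be the set of fields $i=(g,\chi)$ with $\phi(i)=i$ or $\phi(i)=i^c$. It contains all transverse fields and all fields with $Z_{ii}=1$. We claim that it consists of at most $32$ simple currents.

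The central element $z$ acts in $\chi$ by a sign, which is the same for $i$ and $i^c$. Since $\phi$ multiplies this sign by $\epsilon_\omega(g,z)=(-1)^p$, a field in ${\cal H}$ has $p=0$. The conjugates of $g$ and $g^{-1}$ are then $(\pm v)z^q$, so $\tau v=\pm v$. Applying $\tau$ again gives $-v=v$. Hence $g$ is central, and $\chi$ is a character of $G$.

The constituents of $\chi$ on $V$ are a character $\lambda$ and its inverse, and the same is true of $\chi^*$. As $\epsilon_\omega(g,\cdot)$ is trivial on $V$, we need $\lambda\circ\tau=\lambda^{\pm1}$. This gives $\lambda^2=1$ as before. Then $\chi$ is trivial on the commutator subgroup $2V$, so it is one-dimensional and $i$ is a simple current. The conditions $\tau v=v=-v$ leave two values of $v$, and likewise there are two values of $\lambda$. There are at most two values for each of $q$, $\chi(r)$ and $\chi(z)$. This proves the claim.

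Between simple currents one has $|S_{ib}|=1/|G|$. Suppose that a Klein bottle exists. Inverting the first equation of (\ref{eq:channels}) and using $|K_i|=Z_{ii}$ gives $|\Gamma_b^2|\leq32/|G|$ for every transverse $b$. But then
\begin{equation}
1=|K_0|\leq\sum_bS_{0b}\,|\Gamma_b^2|\leq\left(\frac{32}{|G|}\right)^2\leq\frac14\ .
\end{equation}
So no choice of signs gives a Klein bottle with an allowed transverse channel. The argument uses only $S$ and $Z$, so it applies to every oriented theory with this invariant. This completes the proof of the main result.

In this example $\phi^2=1$, so it is the second step of section~\ref{sec-open} that fails. A similar phenomenon is known for symmetries of topological phases, where an autoequivalence of order two need not define an action of $\ZZ_2$ \cite{eno,fv}. The dihedral gauge theory of \cite{fv} suggested the use of an automorphism whose square is inner.

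\subsection{A simple current invariant without descendants}

The first step can fail too, and it does so even for a simple current invariant. Let $V=\ZZ_4\times\ZZ_4\times\ZZ_2\times\ZZ_2$, and let $\bar v\in\ZZ_2^4$ be the reduction of $v$ modulo $2$. Let $W$ be the quotient of $\Lambda^2\ZZ_2^4$ by $\kappa=e_1\wedge e_2+e_3\wedge e_4$. Define a group $G$ on the set $V\times W$ by
\begin{equation}
(v,w)(v',w')=\Big(v+v',\ w+w'+\sum_{j<k}\bar v_j\bar v'_k\,e_j\wedge e_k\Big)\ .
\end{equation}
It has order $2^{11}$ and exponent $4$. The commutator of the two elements above is $\bar v\wedge\bar v'\in W$, so the commutator subgroup is the central subgroup $W$. The generators $g_j=(e_j,0)$ satisfy
\begin{equation}\label{eq:genus2}
[g_1,g_2]=[g_3,g_4]\ ,\qquad [g_1^2,g_2]=1\ ,\qquad g_3^2=1\ .
\end{equation}
Relations of the first kind are a standard source of discrete torsion that is invisible on the torus; see the examples in \cite{davydov}.

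Take $\omega(g,g')={\rm i}^{\,v_1v'_2}$. The characters ${\rm i}^{\,v_1}$ and ${\rm i}^{\,v_2}$ of $G$ define integer spin simple currents $J_1,J_2$ of order four, and
\begin{equation}
\phi_\omega(g,\chi)=J_1^{-v_2}J_2^{v_1}\times(g,\chi)\ .
\end{equation}
This is the simple current automorphism of $\ZZ_4\times\ZZ_4$ whose matrix $X$ has off-diagonal entries $\frac14$ and $-\frac14$.

Although $X$ is not symmetric, $Z$ is. Indeed, $\kappa$ has rank four as an alternating matrix, whereas $\bar v\wedge\bar v'$ has rank at most two. So two elements commute only if $\bar v\wedge\bar v'$ vanishes already in $\Lambda^2\ZZ_2^4$. Then $v_1v_2'-v_2v_1'$ is even and $\epsilon_\omega=\pm1$. Hence $\phi_\omega^2$ is soft.

Now let $\phi'$ be any autoequivalence with the same $Z$. It fixes all fields $(1,\chi)$, so $\phi'=\phi_{\omega'}\tau$. Taking $f=1$ in (\ref{eq:pairs}) gives $\epsilon_{\omega'}=\epsilon_\omega$. Taking general $f$ then shows that $\tau$ preserves conjugacy classes, so it acts trivially on $G/W$.

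For any class in $H^2(G,\CC^*)$, choose lifts $\tilde g_j$ to the corresponding central extension of $G$ by $\CC^*$. By (\ref{eq:genus2}),
\begin{equation}
I=[\tilde g_1,\tilde g_2]\,[\tilde g_3,\tilde g_4]^{-1}
\end{equation}
is a number. It is independent of the lifts and multiplicative in the class. It is a discrete torsion phase at genus two.

For $\omega'$, the lifts of $W$ are central, because $\epsilon_{\omega'}(w,g)=\epsilon_\omega(w,g)=1$ for $w\in W$. Commutators of lifts are therefore multiplicative in each argument and depend only on the images in $G/W$. This has two consequences. The first is that $I(\tau\omega')=I(\omega')$. The second is
\begin{equation}
I(\omega')^2=[\tilde g_1^2,\tilde g_2]\,[\tilde g_3^2,\tilde g_4]^{-1}=\epsilon_\omega(g_1^2,g_2)=-1\ ,
\end{equation}
where we used that $\tilde g_3^2$ is a scalar. The component of $\phi'^{\,2}$ in $H^2(G,\CC^*)$ is $\omega'\cdot\tau\omega'$, on which $I=-1$. So $\phi'^{\,2}\neq1$.

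No algebra with this invariant is Morita equivalent to its opposite, and $Z$ has no open descendant. In particular, the condition in \cite{fhssw} that $X$ be symmetric cannot be weakened to the condition that $Z$ be symmetric.

\section{Conclusions and outlook}

We have determined the orders $N$ for which symmetry of a physical automorphism invariant guarantees an open descendant: they are the odd numbers and $2$. For odd $N$ there is a single Klein bottle, $K_i=Z_{ii}$, and equation (\ref{eq:crosscap}) gives the crosscap for simple current, diagonal and exceptional invariants alike. For every even $N\geq4$ there are consistent oriented theories with a symmetric torus partition function and no Klein bottle.

Our results take the oriented theory as given. They do not decide which modular invariants are physical, and they do not compute the boundary coefficients of an exceptional invariant. The counterexamples concern crosscaps that preserve the chiral algebra, and leave room for crosscaps that break it. We also do not know whether a physical diagonal invariant of even order can fail to have an open descendant.

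\appendix

\section{Reversions from Morita equivalence}\label{sec-rev}

In this appendix we construct the two kinds of reversion used in the text. Note first that if $\varsigma$ is an anti-automorphism, then $\mu=\theta^{-1}\varsigma^2$ is an automorphism, because $\theta\circ m=m\circ c^2\circ(\theta\otimes\theta)$. It commutes with $\varsigma$ because the twist is natural. We have to arrange that $\mu=1$.

\begin{itemize}
\item {\bf The number $n$ of simple currents is odd, and $\phi^2=1$.}

The argument follows the classical one for algebras with involution \cite{saltman}. The need to vary the algebra within its Morita class was pointed out in \cite{frs2}.

Let $Y$ be the sum of all $d$ simple modules, each taken once, and let $\cA=\iEnd(Y)$. Then $\cA_0={\rm Hom}({\bf 1},\cA)$ is the commutative algebra $\CC^d$. This property characterizes $\cA$ within its class, since a module with multiplicities $n_\alpha$ has endomorphism algebra $\bigoplus_\alpha{\rm Mat}_{n_\alpha}(\CC)$. The opposite algebra has the same property, and it lies in the same class because $\phi^2=1$. So $\cA$ has an anti-automorphism $\varsigma$.

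The inner automorphisms are the conjugations $\Ad(w)$ by invertible $w\in\cA_0$. The group of automorphisms modulo inner ones embeds in the group of invertible bimodules \cite{bfrs}. By section~\ref{sec-open}, the latter is the group of simple currents. So $\mu^n$ is inner. Replacing $\varsigma$ by $\varsigma\mu^{(n-1)/2}$ replaces $\mu$ by $\mu^n$, and we may assume that
\begin{equation}
\varsigma^2=\theta\,\Ad(w)\ .
\end{equation}
On $\cA_0$ the right-hand side is the identity, so $\varsigma$ permutes the components of $\CC^d$ by an involution $\alpha\mapsto\alpha'$. We have $\varsigma\,\Ad(w)=\Ad(\varsigma(w)^{-1})\,\varsigma$. Since $\varsigma$ commutes with $\Ad(w)$, the element $\varsigma(w)w$ is central, and hence a scalar because $\cA$ is simple. After rescaling $w$, we have $w_\alpha w_{\alpha'}=1$.

Now pass to $\cA\otimes{\rm Mat}_2(\CC)$, which lies in the same class, and extend $\varsigma$ by transposition. For a family $v$ of invertible $2\times2$ matrices $v_\alpha$, put $\sigma=\Ad(v)\,\varsigma$. Then
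\begin{equation}
\sigma^2=\theta\,\Ad\big(v\,\varsigma(v)^{-1}w\big)\ ,
\end{equation}
so $\sigma$ is a reversion if $v_{\alpha'}^T=w_\alpha v_\alpha$ for all $\alpha$. For each pair $\alpha\neq\alpha'$ take $v_\alpha=1$ and $v_{\alpha'}=w_\alpha$. For $\alpha=\alpha'$ we have $w_\alpha=\pm1$, and we take $v_\alpha$ symmetric or antisymmetric accordingly.

\item {\bf All fields are simple currents, and $Z$ is symmetric.}

The amplitudes in this case are known \cite{fhssw}, and we include the argument for completeness. A braided autoequivalence of such a category is determined by its permutation of the fields \cite{js}, so $\phi^2=1$.

For a simple module $\alpha$, the algebra $\cA=\iEnd(\alpha)$ is the sum of the currents in a group $H$. The simple currents act transitively on the simple modules, and the braiding identifies $\iEnd(J\alpha)=J\otimes\cA\otimes J^c$ with $\cA$. Thus $\cA$ is the only algebra in its class that contains the vacuum once. It is therefore isomorphic to its opposite.

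An anti-automorphism acts on $J\in H$ by a number $\varsigma_J$, and $\mu(J)=\varsigma_J^2/\theta_J$ is a character of $H$. Let $J$ have order two. Since ${\bf 1}\oplus J$ is an associative subalgebra, $\theta_J=\pm1$, and this sign is also the self-braiding of $J$. The defining relation of $\varsigma$ on the product $J\otimes J\to{\bf 1}$ gives $\theta_J\varsigma_J^2=1$, so $\mu(J)=1$. A character that is trivial on all elements of order two is a square, $\mu=\xi^2$. Then $\sigma_J=\varsigma_J/\xi(J)$ is a reversion.
\end{itemize}

\end{document}
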